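\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Real rel and unique ergodicity]{Real-rel trajectories on which unique ergodicity is exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

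\begin{abstract}
We construct a periodic real-rel trajectory along which the vertical foliation is always minimal, and is uniquely ergodic for a set of times which is residual but has Hausdorff dimension zero. The surfaces are branched covers of a torus, on which the foliation may have any irrational slope. In every genus $g\geq 3$ we also construct a line of interval exchanges, contained in no rational hyperplane, on which unique ergodicity and its failure both have positive measure.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface is foliated by vertical lines, and the return map of this foliation to a transverse segment is an interval exchange transformation. By theorems of Masur \cite{Ma1} and Veech \cite{V2}, the vertical foliation of almost every surface in a stratum is uniquely ergodic. One would like to know which curves in a stratum inherit this property. This is the analogue for interval exchanges of Mahler's question in Diophantine approximation, see \cite{We, MW}. The model case is a horocycle orbit. On each such orbit the vertical foliation is almost surely uniquely ergodic \cite{KMS}, and the exceptions have Hausdorff dimension at most $1/2$ \cite{Ma2}.

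Through a surface with several singularities there passes another natural family of straight lines. A \emph{real-rel trajectory} is obtained by moving the singularities horizontally at constant speeds, without changing the holonomy of any closed curve. The resulting flows commute with the horocycle flow and resemble it in several ways. They have dense orbits in strata \cite{Wi}, and Chaika and Weiss \cite{CW} deduced from a measure classification of Brown, Eskin, Filip and Rodriguez Hertz that they are mixing. Hooper and Weiss \cite{HW} found a sharp difference: the vertical foliation of the Arnoux--Yoccoz surface is uniquely ergodic, but it is periodic on every other surface in its real-rel trajectory. This disproved a conjecture of Weiss \cite[Conj.~2.2]{We} on lines of interval exchanges.

Their example rests on an arithmetic coincidence, the vanishing of the SAF invariant, and what fails in it is minimality. So one may hope for a repair. Suppose a line segment contains a uniquely ergodic interval exchange. Is almost every point on it uniquely ergodic, if the segment consists of minimal maps, or has non-zero SAF invariant, or satisfies no rational relation? We show that the answer is negative in all three cases. The terms in the following statements are defined in \S\ref{sec: basics}.

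\begin{thm}\label{thm: main}
Let $\alpha\in(0,1)$ be irrational. There is a periodic real-rel trajectory $\{x_t: t\in\R\}$, consisting of branched covers of a torus whose vertical flow is a suspension of the rotation by $\alpha$, with the following properties.
\begin{itemize}
\item[(i)] The vertical foliation of $x_t$ is minimal for every $t$.
\item[(ii)] The set of $t$ for which it is uniquely ergodic is residual.
\item[(iii)] This set has Hausdorff dimension zero.
\end{itemize}
\end{thm}

Thus Masur's bound for horocycles is reversed here as far as possible. No Diophantine condition on the slope prevents this: $\alpha$ may be the reciprocal of the golden ratio. In terms of interval exchanges we obtain:

\begin{cor}\label{cor: line}
There are an irreducible permutation $\pi$ on $d$ symbols and a line segment $\ell\subset\R^d_+$ such that $T_\pi(\lambda)$ is minimal and has non-zero SAF invariant for every $\lambda\in\ell$, and the uniquely ergodic points form a residual subset of $\ell$ of Hausdorff dimension zero.
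\end{cor}

Since it comes from a covering construction, this segment lies in a proper rational subspace, as does the one in \cite{HW}. Our second result dispenses with rational relations, and holds already in genus 3.

\begin{thm}\label{thm: irrational}
Let $g\geq 3$ and $\vre>0$. There are an irreducible permutation $\pi$ on $2g+2$ symbols and a line segment $\ell\subset\R_+^{2g+2}$, coming from a real-rel trajectory in $\HH(2g-4,1,1)$, with the following properties.
\begin{itemize}
\item[(i)] No rational hyperplane contains $\ell$. In particular all but countably many points of $\ell$ are minimal.
\item[(ii)] The uniquely ergodic points of $\ell$ have positive length.
\item[(iii)] The other points make up at least $1-\vre$ of the length of $\ell$.
\end{itemize}
\end{thm}

In particular unique ergodicity obeys no zero-one law on lines.

The closest positive result is due to Minsky and Weiss \cite[Thm.~6.1]{MW}. It says that if $T_\pi(\lambda)$ is uniquely ergodic and has no connections, then almost every nearby point on the line $\lambda+\R\bb$ is uniquely ergodic, provided $\bb$ lies outside the hyperplane $\Omega_\pi(\lambda,\bb)=0$ determined by the intersection form. Real-rel directions lie in this hyperplane, and our results show that none of the three hypotheses above can replace this condition. For rational subspaces in place of lines, see Dynnikov and Skripchenko \cite{DS}. We note that lines \emph{without} any uniquely ergodic point are easy to produce, by interpolating between two invariant measures of one interval exchange.

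We should say plainly what is not proved here. Our theorems are counterexamples. They do not classify the lines which inherit unique ergodicity, and they do not address curves which lie in no hyperplane. The genus in Theorem \ref{thm: main} is very large. In Theorem \ref{thm: irrational} we do not obtain full measure in (iii), nor do we show that the set in (iii) accumulates at a uniquely ergodic point.

Let us describe the proofs. The surfaces in Theorem \ref{thm: main} are built in \S\ref{sec: trajectory}. They are branched over a fixed cluster of four points and a moving cluster of sixteen points. Each cluster is a grid, whose rows and columns are in turn very nearly aligned along vertical leaves. This way of producing non-ergodic skew products goes back to Veech \cite{V1}, and the use of four points to handle every irrational rotation is due to Merrill \cite{Me}. The new point is the interaction of two such clusters with non-commuting monodromy. Whenever they pass close to each other, an existing invariant set may be destroyed. We show in \S\ref{sec: times} that if this happens only finitely often, a dimension count supplies a new invariant set, depending on $t$. For generic $t$ it happens infinitely often and no invariant set survives.

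For Theorem \ref{thm: irrational} we slide a slit, with a torus attached to it, along a surface of genus $g-1$. Invariant sets come from repeatedly twisting the slit, as in the construction of Masur and Smillie (see \cite{MT}) and in Cheung and Masur \cite{CM}. In \S\ref{sec: slit} we arrange for one sequence of twists to serve most positions of the slit at once. In \S\ref{sec: endgame} we choose the twists so that a positive proportion of the remaining positions are uniquely ergodic.

\section{Basics}\label{sec: basics}

\subsection{Translation surfaces and real rel}
We refer to \cite{MT, Y} for background on translation surfaces and their strata. Let $x_t$ be a path in a stratum, with singularities $\xi_1,\dots,\xi_k$. It is a \emph{real-rel trajectory} if there are real numbers $u_1,\dots,u_k$, not all equal, such that the holonomy of each path from $\xi_i$ to $\xi_j$ has derivative $(u_j-u_i,0)$ with respect to $t$.

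Throughout, intervals and step functions are taken to be closed on the left and right-continuous, respectively, unless we say otherwise. We write $|A|$ for the Lebesgue measure of a set $A$, and $|\lambda|$ for the sum of the entries of a non-negative vector $\lambda$.

\subsection{Interval exchanges}
Let $\pi$ be a permutation on $d$ symbols and let $\lambda\in\R^d_+$. The interval exchange $T_\pi(\lambda)$ cuts $[0,|\lambda|)$ into intervals of lengths $\lambda_1,\dots,\lambda_d$, and translates the $j$-th one by
$$
\omega_j(\lambda)=\sum_{\pi(i)<\pi(j)}\lambda_i-\sum_{i<j}\lambda_i .
$$
The bilinear form $\Omega_\pi(\bn,\lambda)=\sum_j n_j\omega_j(\lambda)$ is alternating. The \emph{SAF invariant} is $\sum_j\lambda_j\wedge_{\Q}\omega_j(\lambda)$. The map is \emph{minimal} if all its orbits are dense, and \emph{uniquely ergodic} if it preserves only one probability measure. We apply the same words to a vertical foliation having it as a return map. The \emph{visit vector} of an orbit segment records the number of its steps taken in each of the $d$ intervals. If it equals $\bn$, the total displacement is $\Omega_\pi(\bn,\lambda)$.

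For irreducible $\pi$, the map $T_\pi(\lambda)$ is a return map of the vertical foliation on a translation surface, called a suspension. The $\lambda_j$ are the horizontal holonomies of a basis of the relative homology of this surface. A \emph{connection} is a vertical saddle connection. Its homology class is non-zero, so it yields a non-trivial integer relation among the $\lambda_j$. We will use the following standard facts, see \cite{Ke, V2, Y}.

\begin{itemize}
\item[(a)] If an interval exchange has no periodic points and is not minimal, it has a non-empty proper invariant set which is a finite union of intervals.
\item[(b)] If $T_\pi(\lambda)$ has no connections, it is minimal, and an invariant measure is determined by the masses it gives to the $d$ intervals.
\item[(c)] If $T_\pi(\lambda)$ has no connections, Rauzy induction yields non-negative integer matrices $B_1,B_2,\dots$. For each $n$, the first $n$ steps of the induction are the same for all vectors near $\lambda$. The $n$-th step is a return map to a subinterval, with length vector $B_n^{-1}\lambda$, and the columns of $B_n$ are the visit vectors of the returning orbit segments. Their lengths tend to infinity. If $T_\pi(\lambda)$ is uniquely ergodic, their directions tend to that of $\lambda$.
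\end{itemize}

\begin{prop}\label{prop: frequencies}
Suppose $T_\pi(\lambda^*)$ is uniquely ergodic and has no connections, and let $\xi>0$. Then there are $n_0$ and a neighborhood of $\lambda^*$ such that for $\lambda$ in this neighborhood, the visit vector of any orbit segment of length at least $n_0$ makes an angle less than $\xi$ with $\lambda^*$. The vector of masses of any invariant probability measure makes an angle at most $\xi$ with $\lambda^*$.
\end{prop}

\begin{proof}
Choose $n$ so that the columns of $B_n$ make an angle less than $\xi/2$ with $\lambda^*$. For nearby $\lambda$, each visit vector is a sum of columns of $B_n$ and a bounded error. The last assertion follows by integrating visit vectors against the measure.
\end{proof}

We call a vector $\bn$ with positive integer entries \emph{cyclic} if $T_\pi(\bn)$ permutes the unit intervals $[i,i+1)$ in a single cycle.

\begin{prop}\label{prop: cyclic}
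For irreducible $\pi$, every direction in $\R^d_+$ is a limit of directions of cyclic vectors whose lengths tend to infinity.
\end{prop}

\begin{proof}
By \cite{Ma1, V2} and (c), it suffices to show that a column $\bn=B_ne_i$ with positive entries is cyclic. Consider the length vector $B_n(e_i+s(1,\dots,1))$ for small $s>0$. In the induced map the $i$-th interval has length $1+s$, and returns with visit vector $\bn$ and displacement $O(s)$. All other intervals have length $s$. Now let $s\to0$.
\end{proof}

\subsection{A result of Minsky--Weiss and a consequence}
In this subsection $\pi$ is irreducible and its suspensions have no removable singularities. The following is a special case of \cite[Thm.~6.1]{MW}.

\begin{thm}\label{thm: MW}
Suppose $T_\pi(\lambda)$ has no connections, and $\bb\in\R^d$ satisfies $\omega_j(\bb)>0$ for all $j$. Then $T_\pi(\lambda+s\bb)$ is uniquely ergodic for almost every $s$ in some neighborhood of $0$.
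\end{thm}

\begin{cor}\label{cor: hyperplane}
Let $H\subset\R^d$ be a hyperplane which does not contain the kernel of $\Omega_\pi$. Then for almost every $\lambda\in H\cap\R^d_+$, either $T_\pi(\lambda)$ has a connection or it is uniquely ergodic.
\end{cor}

\begin{proof}
By irreducibility, the vector with entries $b_i=i-\pi(i)$ satisfies $\omega_j(\bb)>0$ for all $j$. Adding an element of the kernel does not change the $\omega_j(\bb)$, so we may assume $\bb\in H$. By Theorem \ref{thm: MW}, on each line in $H$ parallel to $\bb$, almost every point without connections is uniquely ergodic. Apply Fubini's theorem.
\end{proof}

\section{A periodic real-rel trajectory}\label{sec: trajectory}

In this section and the next we fix an irrational $\alpha\in(0,1)$. We identify $\T=\R/\Z$ with $[0,1)$, and denote the distance from $x$ to $\Z$ by $\|x\|$.

\subsection{The parameters}
We choose inductively real numbers $\sigma_k,\gamma_k>0$ and positive integers $N_k,M_k$ with
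$$
\sigma_k\equiv N_k\alpha,\qquad \gamma_k\equiv M_k\alpha \pmod 1 .
$$
Given these, put $\mu_k=\min(N_k,M_k)$, $\nu_k=\max(N_k,M_k)$, and
$$
L_k=8(N_k+M_k),\qquad r_k=\min\{\|n\alpha\|: 0<n\leq 2L_k\}.
$$
Fix a continued fraction denominator $q_k$ of $\alpha$ with $q_k\geq\max(2L_k,2/r_k)$. As for any such denominator,
\begin{equation}\label{eq: separation}
\|n\alpha\|>\frac{1}{2q_k}\quad\text{for } 0<n<q_k .
\end{equation}

Begin with any choice for which $\sigma_1,\gamma_1<1/40$ and $\nu_1\geq8\mu_1$. To pass from $k$ to $k+1$, take an integer $n\geq 8\nu_k$ such that the fractional part $\eta_k$ of $n\alpha$ satisfies
\begin{equation}\label{eq: eta}
\eta_k\leq\min\left(\frac{\eta_{k-1}}{2},\ L_k^{-k},\ \frac{1}{1000\,q_k}\right),
\end{equation}
where $\eta_0=1$. If $k$ is odd, add $\eta_k$ to $\sigma_k$ and $n$ to $N_k$, and leave $\gamma_k,M_k$ unchanged. If $k$ is even, add them to $\gamma_k$ and $M_k$ instead.

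The sequences $\sigma_k,\gamma_k$ increase to limits $\sigma,\gamma<1/20$, and
$$
(\sigma-\sigma_k)+(\gamma-\gamma_k)\leq2\eta_k .
$$
Also $\mu_k\to\infty$ and $\nu_k\geq 8\mu_k$. Hence for integers $a,b$ which are not both zero,
\begin{equation}\label{eq: spread}
|aN_k+bM_k|\geq\mu_k \quad\text{if } |a|,|b|\leq7 .
\end{equation}

\begin{lem}\label{lem: orbits}
For $a,b$ as in \eqref{eq: spread}, the point $a\sigma+b\gamma\in\T$ does not belong to $\Z\alpha$.
\end{lem}

\begin{proof}
If it equals $n\alpha$, then $\|(aN_k+bM_k-n)\alpha\|\leq14\eta_k<r_k$. But for large $k$ we have $0<|aN_k+bM_k-n|\leq L_k$, by \eqref{eq: spread}.
\end{proof}

\subsection{The fixed cluster}
Let $\cA=\{0,\sigma,\gamma,\sigma+\gamma\}$, and define
$$
\chi:\T\to\{\pm1\},\qquad \chi(x)=(-1)^{\#\{a\in\cA\,:\,a\leq x\}} .
$$
Define $\chi_k$ in the same way, using $\sigma_k,\gamma_k$ in place of $\sigma,\gamma$.

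\begin{lem}\label{lem: sign}
There are step functions $F_k:\T\to\{\pm1\}$ such that:
\begin{itemize}
\item[(i)] $F_k(x+\alpha)=\chi_k(x)F_k(x)$ for all $x$.
\item[(ii)] $F_k$ changes sign exactly at the points $n\alpha$ with $0<n\leq\mu_k$ or $\nu_k<n\leq\nu_k+\mu_k$.
\item[(iii)] $F_{k+1}=F_k$ outside the intervals $[n\alpha,n\alpha+\eta_k)$ with $0<n\leq N_k+M_k$.
\end{itemize}
The $F_k$ converge almost everywhere to a function $F$ with $F(x+\alpha)=\chi(x)F(x)$.
\end{lem}

\begin{proof}
For any function $f$, the function $h(x)=\sum_{n=1}^{M}f(x-n\alpha)$ satisfies $h(x+\alpha)-h(x)=f(x)-f(x-M\alpha)$. Taking $f=\one_{[0,\sigma_1)}$ and $M=M_1$, we may set $F_1=(-1)^h$. If $k$ is odd, take $f=\one_{[\sigma_k,\sigma_{k+1})}$ and $M=M_k$, and set $F_{k+1}=(-1)^hF_k$. If $k$ is even, do the same with $f=\one_{[\gamma_k,\gamma_{k+1})}$ and $M=N_k$. This gives (i) and (iii).

By (i), $F_k$ changes sign at $x+\alpha$ if and only if exactly one of $F_k,\chi_k$ changes sign at $x$. The sign changes of $\chi_k$ are at $n\alpha$ for $n=0,\mu_k,\nu_k,\mu_k+\nu_k$, and $F_k$ has finitely many. This gives (ii). The last assertion follows from (iii) and the Borel--Cantelli lemma, since $\sum L_k\eta_k<\infty$.
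\end{proof}

\subsection{The moving cluster and the surfaces}
For $0\leq i,j\leq3$ let $z_{ij}=2i\sigma+2j\gamma\in[0,1)$. Let $\cC$ be the 15-dimensional space of arrays $c=(c_{ij})$ over the field $\F$ with $\sum c_{ij}=0$. For $c\in\cC$ define
$$
\psi^c:\T\to\F,\qquad \psi^c(x)=\sum_{z_{ij}\leq x}c_{ij} .
$$
This step function has jump $c_{ij}$ at $z_{ij}$, and no other jumps. Let $V$ be the dual space of $\cC$, and let $\Psi(x)\in V$ be the functional $c\mapsto\psi^c(x)$. For $t\in\R$ we define
\begin{equation}\label{eq: Tt}
\begin{gathered}
T_t:\T\times V\to\T\times V,\\
T_t(x,v)=\big(x+\alpha,\ \chi(x)v+\Psi(x-t)\big).
\end{gathered}
\end{equation}

To realize $T_t$ as a return map, form a torus from $\T\times[0,1]$ by identifying $(x,1)$ with $(x+\alpha,0)$. Take one copy of it for each $v\in V$, and cut all copies along the circles at heights $1/3$ and $2/3$. At height $1/3$, reglue so that a vertical leaf at $x$ passes from copy $v$ to copy $\chi(x)v$. At height $2/3$, let it pass from copy $v$ to copy $v+\Psi(x-t)$. We call the resulting translation surface $x_t$. It is connected by Proposition \ref{prop: minimal} below.

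The surface $x_t$ covers the torus, with branching over the points $(a,1/3)$ for $a\in\cA$ and the points $(t+z_{ij},2/3)$. As $t$ varies, the first group stays still and the second moves horizontally at unit speed. So $\{x_t\}$ is a real-rel trajectory. It is periodic because the construction depends only on $t$ modulo 1.

\begin{prop}\label{prop: minimal}
The map $T_t$ is minimal for every $t$.
\end{prop}

\begin{proof}
There are no periodic points. Let $A$ be an invariant finite union of intervals, and let $A_x\subset V$ be its fiber over $x$. Then $x\mapsto A_x$ is a step function and $A_{x+\alpha}=\chi(x)A_x+\Psi(x-t)$. The subgroup $W=\{v: A_x+v=A_x\}$ is the same for $x$ and $x+\alpha$, so it does not depend on $x$.

By Lemma \ref{lem: orbits}, the sixteen points $t+z_{ij}$ lie on distinct orbits of the rotation, and at most one of these orbits meets $\cA$. Let $z=t+z_{ij}$ be one of the others. The left and right limits of $A_x$ at $z+n\alpha$ agree for large $|n|$, and for $n\neq0$ they are carried to $z+(n+1)\alpha$ by the same bijection of $V$. So they agree at $z$ and at $z+\alpha$. It follows that $W$ contains the jump of $\Psi$ at $z_{ij}$, which is the functional $c\mapsto c_{ij}$. Any fifteen of these functionals span $V$. Thus $W=V$, and $A$ is empty or everything. By fact (a), $T_t$ is minimal.
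\end{proof}

For $u:\T\to\F$ write
$$
\partial u(x)=u(x+\alpha)-\chi(x)u(x).
$$

\begin{prop}\label{prop: criterion}
The map $T_t$ fails to be uniquely ergodic if and only if there are a non-zero $c\in\cC$ and a measurable $u:\T\to\F$ such that, almost everywhere,
\begin{equation}\label{eq: cohomological}
\partial u(x)=\psi^c(x-t).
\end{equation}
\end{prop}

\begin{proof}
An invariant probability measure projects to Lebesgue measure on $\T$, and hence is absolutely continuous. So unique ergodicity is equivalent to ergodicity of Lebesgue measure. If \eqref{eq: cohomological} holds, then $F(x)(v(c)-u(x))$ is a non-constant invariant function.

Conversely, the map $(x,v)\mapsto(x,F(x)v)$ conjugates $T_t$ to
$$
(x,v)\mapsto\big(x+\alpha,\ v+F(x+\alpha)\Psi(x-t)\big).
$$
Expand a non-constant invariant function of this map in the characters of $V$. For some $c\neq0$ we get a non-zero coefficient $f$, and it satisfies
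$$
f(x)=f(x+\alpha)\exp\big(2\pi i\,F(x+\alpha)\psi^c(x-t)/3\big).
$$
Then $f^3$ is constant, so $f$ is a constant multiple of $\exp(-2\pi iU/3)$ for a measurable $U:\T\to\F$. The function $u=FU$ solves \eqref{eq: cohomological}.
\end{proof}

\section{Unique ergodicity along the trajectory}\label{sec: times}

\subsection{Close encounters of the two clusters}
Let
$$
z^k_{ij}=2i\sigma_k+2j\gamma_k,\qquad n^k_{ij}=2iN_k+2jM_k,
$$
so that $z^k_{ij}\equiv n^k_{ij}\alpha$. For each $k$ the sixteen integers $n_{ij}^k$ are distinct by \eqref{eq: spread}, and they lie between $0$ and $6(N_k+M_k)$. We have
$$
0\leq z^{k+1}_{ij}-z^k_{ij}\leq6\eta_k,\qquad 0\leq z_{ij}-z^k_{ij}\leq12\eta_k .
$$
Define $\psi^c_k$ like $\psi^c$, using the points $z^k_{ij}$. For $n\geq0$ let
$$
\chi^{(n)}(x)=\prod_{m=0}^{n-1}\chi(x+m\alpha),
\qquad\text{and set}\qquad
s^k_{ij}(t)=\chi^{(n^k_{ij}+1)}(t).
$$
The times at which the clusters meet at stage $k$ are contained in
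$$
E_k=\{t\in\T: \|t-n\alpha\|\leq10\eta_k\text{ for some }|n|\leq L_k\}.
$$
Let $E$ be the set of $t$ belonging to infinitely many $E_k$. It contains $\cA+\Z\alpha$. By \eqref{eq: eta}, $\sum_kL_k\eta_k^s<\infty$ for every $s>0$, so $E$ has Hausdorff dimension zero.

\begin{lem}\label{lem: signs}
Suppose $t\notin E_k$. Then $\chi$ is constant on each of the intervals $[t+n\alpha,\,t+n\alpha+6\eta_k]$ with $0\leq n\leq6(N_k+M_k)$, and
\begin{equation}\label{eq: signs}
s^k_{ij}(t)=F_k(t)\,F_k(t+z^k_{ij}+\alpha).
\end{equation}
If also $t\notin E_{k+1}$, then $s^{k+1}_{ij}(t)=s^k_{ij}(t)$.
\end{lem}

\begin{proof}
Let $D$ be the closed $2\eta_k$-neighborhood of $\{m\alpha: 0\leq m\leq N_k+M_k\}$. Outside $D$ we have $\chi=\chi_k$ and $F_{k+1}=F_k$, and these functions are locally constant. Since $t\notin E_k$, the intervals $[t+n\alpha,\,t+n\alpha+6\eta_k]$ miss $D$ for $0\leq n\leq6(N_k+M_k)+1$. This gives the first assertion, and \eqref{eq: signs} follows from Lemma \ref{lem: sign}(i). It also shows that $F_{k+1}(t)=F_k(t)$ and $F_{k+1}(t+z_{ij}^{k+1}+\alpha)=F_k(t+z_{ij}^k+\alpha)$. The last assertion now follows from \eqref{eq: signs} for $k$ and for $k+1$.
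\end{proof}

\subsection{Finitely many encounters}

\begin{prop}\label{prop: most}
If $t\notin E$, then $T_t$ is not uniquely ergodic.
\end{prop}

\begin{proof}
Choose $K$ so that $t\notin E_k$ for all $k\geq K$. By Lemma \ref{lem: signs}, the signs $s_{ij}=s_{ij}^k(t)$ do not depend on $k\geq K$. Call $c\in\cC$ \emph{balanced} if every row and every column of the array $(s_{ij}c_{ij})$ has sum zero. This amounts to at most 7 linear conditions on $c$.

\medskip
\noindent\emph{Step 1.} We find a non-zero balanced $c$ and a step function $u_K$ with $\partial u_K(x)=\psi^c_K(x-t)$. For balanced $c$, define $J:\Z\to\F$ by $J(n)=0$ for $n\leq0$, and
$$
J(n)=\chi^{(n)}(t)\sum_{(i,j)\,:\,n^K_{ij}<n}s_{ij}c_{ij}\qquad\text{for } n>0 .
$$
Then $J$ is finitely supported, and
\begin{equation}\label{eq: jumps}
J(n+1)-\chi(t+n\alpha)J(n)=
\begin{cases}c_{ij}&\text{if }n=n^K_{ij},\\0&\text{otherwise.}\end{cases}
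\end{equation}
Impose the condition $\sum_nJ(n)=0$. Then there is a unique step function $u_K$ with $u_K(0)=0$ which has j.\,jump $J(n)$ at $t+n\alpha$ and no other jumps. It depends linearly on $c$. Impose the three conditions
$$
u_K(\sigma)=u_K(\gamma)=u_K(\sigma+\gamma)=0 .
$$
The orbit of $t$ misses $\cA$, so $u_K$ now vanishes near $\cA$, and $\partial u_K$ is continuous at the points of $\cA$. By \eqref{eq: jumps}, the functions $\partial u_K(x)$ and $\psi^c_K(x-t)$ have the same jumps, so their difference is a constant. Impose the condition that this constant is zero. In all we have imposed at most $7+1+3+1=12$ linear conditions on the 15-dimensional space $\cC$. So there is a non-zero solution $c$, which we fix.

\medskip
\noindent\emph{Step 2.} For each $k\geq K$ we find $w_k$, supported on a set of measure at most $6L_k\eta_k$, with
\begin{equation}\label{eq: correction}
\partial w_k(x)=\psi^c_{k+1}(x-t)-\psi^c_k(x-t).
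\end{equation}
Suppose $k$ is odd, so that $z_{ij}^{k+1}=z_{ij}^k+2i\eta_k$. The right hand side of \eqref{eq: correction} is
$$
-\sum_{i,j}c_{ij}\,\one_{[t+z^k_{ij},\ t+z^k_{ij}+2i\eta_k)}(x).
$$
For each $i$ let $J_i(n)=0$ for $n\leq0$, and
$$
J_i(n)=\chi^{(n)}(t)\sum_{j\,:\,n^k_{ij}<n}s_{ij}c_{ij}\qquad\text{for } n>0.
$$
Since $c$ is balanced, $J_i(n)=0$ for $n>6(N_k+M_k)$. Put
$$
w_k=-\sum_{i}\sum_nJ_i(n)\,\one_{[t+n\alpha,\ t+n\alpha+2i\eta_k)} .
$$
By Lemma \ref{lem: signs}, $\chi$ is constant on each interval which occurs here. Hence
$$
\partial w_k=-\sum_i\sum_n\big(J_i(n+1)-\chi(t+n\alpha)J_i(n)\big)\,\one_{[t+n\alpha,\ t+n\alpha+2i\eta_k)} .
$$
As in \eqref{eq: jumps}, the coefficient in parentheses equals $c_{ij}$ for $n=n^k_{ij}$, and vanishes for other $n$. This proves \eqref{eq: correction}. For even $k$, interchange the roles of $i$ and $j$.

\medskip
Since $\sum L_k\eta_k<\infty$, the series $u=u_K+\sum_{k\geq K}w_k$ has finitely many non-zero terms at almost every point. Also $\psi^c_k\to\psi^c$ almost everywhere. So $u$ solves \eqref{eq: cohomological}, and Proposition \ref{prop: criterion} applies.
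\end{proof}

\subsection{Generic times}

\begin{prop}\label{prop: generic}
The map $T_t$ is uniquely ergodic for a residual set of $t$.
\end{prop}

\begin{proof}
Fix a non-zero $c\in\cC$. The space of measurable functions $\T\to\F$ is separable in the metric $|\{u\neq u'\}|$, so it is a countable union of sets $\mathcal{B}$ of diameter at most $1/50$. By Proposition \ref{prop: criterion} it suffices to show that for each $\mathcal{B}$, the set $Z$ of $t$ for which \eqref{eq: cohomological} has a solution in $\mathcal{B}$ is nowhere dense. Suppose that $Z$ is dense in an interval $I$. We will take $k$ large, and abbreviate $q=q_k$, $L=L_k$, $n_{ij}=n_{ij}^k$.

Consider the step function
$$
Q(x)=\sum_{i,j}c_{ij}F_k(x+z^k_{ij}+\alpha).
$$
Its discontinuities are among the points $n\alpha$ with $|n|\leq L$. Choose $(i,j)$ with $c_{ij}\neq0$, and let $y=(n-n_{ij})\alpha$ with $0\leq n<\mu_k$. By Lemma \ref{lem: sign}(ii), the term of $Q$ with index $(i,j)$ changes sign at $y$. No other term does. For otherwise a non-zero difference $n_{i'j'}-n_{ij}$ would be within distance less than $\mu_k$ of $0$ or of $\nu_k$, which \eqref{eq: spread} excludes. So $Q$ has a non-zero jump at $y$.

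Since $\mu_k\to\infty$ and $r_k\to0$, for large $k$ we can choose $y$ so that its $r_k$-neighborhood lies in $I$. On one side of $y$ we then find an interval $I'\subset I\sm E_k$, of length $r_k-20\eta_k\geq1/q$, on which $Q\neq0$. By \eqref{eq: signs},
\begin{equation}\label{eq: charge}
\sum_{i,j}c_{ij}s^k_{ij}(x)\neq0\qquad\text{for }x\in I'.
\end{equation}

Choose $t,t'\in Z\cap I'$ with $\frac1{8q}<t'-t<\frac1{4q}$. Let $u,u'\in\mathcal{B}$ be corresponding solutions, and let $w=u-u'$. Then
$$
\partial w=\sum_{i,j}c_{ij}\,\one_{[t+z_{ij},\ t'+z_{ij})}.
$$
Put $\zeta=12\eta_k$, so that $\zeta<(t'-t)/4$, and let $I''=[t+\zeta,t')$. We have
$$
I''+n_{ij}\alpha\ \subset\ [t+z_{ij},t'+z_{ij})\ \subset\ [t,t'+\zeta)+n_{ij}\alpha .
$$
By \eqref{eq: separation}, the interval $[t,t'+\zeta)$ is disjoint from its translates by $n\alpha$ with $0<|n|<q$. Recall that $0\leq n_{ij}<L\leq q/2$. It follows that for almost every $x\in I''$ and all $-q/2\leq n<q$, the value $\partial w(x+n\alpha)$ is $c_{ij}$ if $n=n_{ij}$, and is zero otherwise. Therefore
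\begin{align*}
\chi^{(L)}(x)\,w(x+L\alpha)-w(x)&=\sum_{n=0}^{L-1}\chi^{(n+1)}(x)\,\partial w(x+n\alpha)\\
&=\sum_{i,j}c_{ij}s^k_{ij}(x),
\end{align*}
which is non-zero by \eqref{eq: charge}. So $w(x)\neq0$ or $w(x+L\alpha)\neq0$. In the first case $w(x+n\alpha)\neq0$ for all $-q/2\leq n\leq0$. In the second case the same holds for all $L\leq n\leq q$.

One of these cases occurs on at least half of $I''$. Each range contains at least $q/2$ values of $n$, and the corresponding translates of $I''$ are disjoint. Thus
$$
|\{u\neq u'\}|\geq\frac q2\cdot\frac{|I''|}{2}\geq\frac q4\cdot\frac34\cdot\frac1{8q}=\frac3{128}>\frac1{50},
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} and Corollary \ref{cor: line}]
The theorem follows from Propositions \ref{prop: minimal}, \ref{prop: generic} and \ref{prop: most}, since $E$ has dimension zero.

For the corollary, cut each circle $\T\times\{v\}$ at $0$ and place the resulting intervals end to end. Let $t$ range over a segment on which none of the points $t+z_{ij}$ meets $\cA\cup\{1-\alpha\}$. Then $T_t=T_\pi(\lambda(t))$ for a fixed $\pi$ and a non-constant affine function $\lambda(t)$. The permutation is irreducible because $T_t$ is minimal. Each translation of $T_t$ is a translation of the rotation plus an integer recording the change of sheet. Over each interval of the base these integers sum to zero. So the SAF invariant is $3^{15}$ times that of the rotation, namely $2\cdot3^{15}\,(1\wedge\alpha)\neq0$.
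\end{proof}

\section{Sliding a slit}\label{sec: slit}

\subsection{The family}
Fix $g\geq3$. The notation of \S\S\ref{sec: trajectory}--\ref{sec: times} will not be used again. For $\ba\in\R_+^{2g-2}$ and $\ba'\in\R^2_+$, let $R$ and $R'$ be the interval exchanges with these lengths which reverse the order of their subintervals. We regard them as acting on disjoint intervals $I$ and $I'$. Write $\bw=(\ba,\ba')\in\R^{2g}_+$, and let $\Omega$ be the direct sum of the two alternating forms. It is non-degenerate, since both numbers of symbols are even. We also write $\Omega$ for each summand.

Let $S=S(\bw,\beta,t)$ be the map of $I\sqcup I'$ which first interchanges the \emph{slits} $[t,t+\beta)\subset I$ and $[s,s+\beta)\subset I'$, and then applies $R$ and $R'$. Since $R'$ is a rotation, a change of $s$ only conjugates $S$ by a rotation of $I'$. We take $s=0$ unless we say otherwise. An orbit segment of $S$ has a visit vector $\bN\in\Z^{2g}$, which counts the uses of the intervals of $R$ and $R'$. The \emph{offset} of a point $x$ is $x-t$ on $I$ and $x-s$ on $I'$. Offsets are preserved by the interchange, so along the segment the offset increases by $\Omega(\bN,\bw)$.

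Let $T(\bw,\beta,t)$ be the return map of $S$ to $I$. It is the composition of $R$ with the return map of $R'$ to $[0,\beta)$, the latter acting on the slit in $I$. Suppose $\beta$ and the entries of $\ba'$ are rationally independent. By the three gap theorem, this return map of $R'$ reverses three intervals, with lengths $\beta-u$, $u+v-\beta$, $\beta-v$ and translations $u$, $u-v$, $-v$. Here $u,v$ are independent integer combinations of the entries of $\ba'$, and the same formulas hold for nearby parameters.

So if $[t,t+\beta]$ lies in the interior of one interval of $R$, then
$$
T(\bw,\beta,t)=T_\pi(\lambda)
$$
for an irreducible permutation $\pi$ on $2g+2$ symbols, where $\lambda$ is an invertible integral linear function of $(\bw,\beta,t)$. We call a region on which $\pi$ and this function do not change a \emph{chart}. A suspension is the connected sum, along a slit, of a torus and a surface in $\HH(2g-4)$. It belongs to $\HH(2g-4,1,1)$, and changing $t$ moves it along a real-rel trajectory. We note two properties which hold within a chart.

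\begin{itemize}
\item The translations of $T_\pi(\lambda)$ depend only on $\bw$. Thus the direction in which only $\beta$ varies belongs to the kernel of $\Omega_\pi$.
\item A step of $T_\pi(\lambda)$ is a block of steps of $S$, whose visit vector depends only on the interval of $T_\pi(\lambda)$ in which it starts. These vectors are the columns of a matrix $P$. The blocks partition $I\sqcup I'$, so $P\lambda=\bw$.
\end{itemize}

\begin{lem}\label{lem: connections}
Let $(\bw,\beta,t)$ lie in a chart. Suppose that $t$ and the entries of $\bw$ are rationally independent, and that $\beta=\Omega(\bN,\bw)$ with $\bN\in\Z^{2g}$. Then every connection of $T(\bw,\beta,t)$ joins the two ends of the slit, and has visit vector $\pm\bN$.
\end{lem}

\begin{proof}
A connection with visit vector $\bN'$ gives a non-trivial integer relation, saying that the offsets of its endpoints differ by $\Omega(\bN',\bw)$. Each of these offsets is $0$, or $\beta$, or $-t$ plus an integer combination of the entries of $\ba$. By hypothesis the relation is a non-zero multiple of $\beta=\Omega(\bN,\bw)$, so it involves $\beta$ and not $t$. Hence the two offsets are $0$ and $\beta$. Non-degeneracy of $\Omega$ then gives $\bN'=\pm\bN$.
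\end{proof}

\subsection{Removing a strip}
We say that $R$ has a \emph{tower of type $\bn$ and width $\kappa$ at $t$} if the sets $R^i[t,t+\kappa)$, for $0\leq i<|\bn|$, are pairwise disjoint, each lies in one interval of $R$, and exactly $n_j$ of them lie in the $j$-th interval. In this case $R^{|\bn|}$ translates $[t,t+\kappa)$ by $\Omega(\bn,\ba)$. The same definition applies to $R'$.

\begin{lem}\label{lem: strip}
Suppose $R$ and $R'$ have towers of width $\kappa$ at $t$ and $s$, of types $\bn$ and $\bn'$. Put $\bm=(\bn,\bn')$ and
$$
\delta=\Omega(\bn,\ba),\qquad\delta'=\Omega(\bn',\ba'),\qquad\eta=\delta+\delta'=\Omega(\bm,\bw).
$$
Assume that $\delta,\delta'>0$ and $\eta\leq\beta\leq\kappa-\eta$. Let $D$ be the union of the two towers of width $\eta$ at $t$ and $s$. Then the return map of $S(\bw,\beta,t)$ to the complement of $D$ becomes, after closing up the gaps in $I$ and $I'$, the map
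$$
S(\bw-\eta\bm,\ \beta-\eta,\ t-i\eta),
$$
where $i$ is the number of levels of the first tower to the left of $t$.
\end{lem}

\begin{proof}
The interchange of the slits preserves $D$. On the complement of $D$ it interchanges the remaining parts of the slits, which have length $\beta-\eta$.

An orbit can enter $D$ only through $[t,t+\delta)$ or $[s,s+\delta')$. Suppose it enters at $t+y$ with $0\leq y<\delta$. It crosses to $s+y$ and runs through the second tower to $s+y+\delta'$. This point is still in $D$. The orbit then crosses to $t+y+\delta'$, runs through the first tower, and leaves $D$ at $t+y+\eta$. In the same way, an orbit entering at $s+y$ leaves at $s+y+\eta$.

Thus the return map is the shorter interchange followed by two maps, one on $I\sm D$ and one on $I'\sm D$. The first of these is $\rho\circ R$, where
$$
\rho: I\sm R(D\cap I)\to I\sm D
$$
translates $[t,t+\delta)$ by $\eta$ and fixes all other points. Since $\eta+\delta\leq\kappa$, no other level meets $[t,t+\eta+\delta)$, so $\rho$ preserves order as well as measure. After closing up the gaps, $\rho\circ R$ is therefore an interval exchange with the same permutation as $R$, and its $j$-th length is $a_j-\eta n_j$. The same argument applies on $I'$.
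\end{proof}

The next lemma shows that near a cyclic vector, a single type of tower serves almost all positions of the slit.

\begin{lem}\label{lem: towers}
Let $\bn$ be cyclic, let $\mu>0$, and let $0<\kappa<\mu/5$. If $\ba$ is close enough to $\mu\bn$, then $R$ has a tower of type $\bn$ and width $\kappa$ at every point $t$ of
$$
\bigcup_{0\leq i<|\bn|}[i\mu+2\kappa,\ (i+1)\mu-2\kappa].
$$
For $t$ in the $i$-th of these intervals, exactly $i$ levels lie to the left of $t$. The complement of this union in $I$ has measure at most $5|\bn|\kappa$, and for $0<\eta\leq\kappa$ the map $t\mapsto t-i\eta$ is injective on the union. The same holds for $R'$.
\end{lem}

\begin{proof}
For $\ba=\mu\bn$ the cells $[i\mu,(i+1)\mu)$ are permuted cyclically, and $[t,t+\kappa)$ stays at distance at least $\kappa$ from their endpoints. For nearby $\ba$ its first $|\bn|$ iterates therefore follow the same itinerary, with one iterate in each cell. The remaining assertions are immediate.
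\end{proof}

\section{A line with no rational relations}\label{sec: endgame}

\begin{proof}[Proof of Theorem \ref{thm: irrational}]
We may assume $\vre<1$. We will choose inductively vectors $\bm_k=(\bn_k,\bn'_k)$ with cyclic components. They determine linear functions of $\bw$ as follows. Put $\bw_0=\bw$, and
$$
\eta_k=\Omega(\bm_k,\bw_{k-1}),\qquad \bw_k=\bw_{k-1}-\eta_k\bm_k,\qquad \beta_k=\eta_1+\dots+\eta_k .
$$
The map $\Phi_k:\bw\mapsto\bw_k$ is a product of integral transvections, and preserves $\Omega$. Hence
$$
\beta_k(\bw)=\Omega(\bN_k,\bw),\qquad\text{where }\ \bN_k=\sum_{i=1}^k\Phi_{i-1}^{-1}\bm_i\in\Z^{2g}.
$$
We will also choose a segment $J$, compact sets $J\supset G_1\supset G_2\supset\cdots$ of positive measure, numbers $\kappa_k,\rho_k>0$, and non-empty bounded open sets $U_k\subset\R^{2g}_+$ with $\overline{U_{k+1}}\subset U_k$. They will have the following properties.

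\begin{itemize}
\item[(A$_k$)] Let $\bw\in U_k$ and write $\bw_{k-1}=(\ba,\ba')$. Then the conclusions of Lemma \ref{lem: towers} hold with width $\kappa_k$, both for $\ba,\bn_k$ and for $\ba',\bn_k'$. The numbers $\Omega(\bn_k,\ba)$ and $\Omega(\bn_k',\ba')$ are positive, and
$$
0<\inf_{U_k}\eta_k,\qquad 3\eta_k\leq\kappa_k,\qquad 5|\bm_k|\kappa_k\leq2^{-k-1}\vre .
$$
\item[(B$_k$)] For $\bw\in U_k$ and $t\in G_k$, no connection of $T(\bw,\beta_k(\bw),t)$ which joins the ends of the slit has visit vector $\pm\bN_k$.
\item[(C$_k$)] We have $\rho_k\leq\inf_{U_k}\eta_k$, and $\eta_{k+1}\leq\rho_k/2$ on $U_{k+1}$.
\end{itemize}

\medskip
\noindent\emph{The first step.} Let $\bn_1$ be any cyclic vector and let $\bn_1'=(1,1)$. Choose $\kappa_1$ as required in (A$_1$), and apply Lemma \ref{lem: towers} with $\mu=1$ to get neighborhoods of $\bn_1$ and $\bn_1'$. In the first one, choose $\ba^\circ$ which satisfies $\Omega(\bn_1,\ba^\circ)=0$ and no other independent rational relation. Since $2g-2\geq4$, it is not proportional to $\bn_1$.

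For the lengths $\ba^\circ$, the visit vector $\bN$ of a periodic orbit of $R$ satisfies $\Omega(\bN,\ba^\circ)=0$, and so is proportional to $\bn_1$. If every point had period at most $|\bn_1|$, then $\ba^\circ$ would be a combination of such vectors, which it is not. Thus there is a short closed segment $G_1$, in the interior of one interval of $R$, such that $R,R^2,\dots,R^{|\bn_1|}$ are continuous on a neighborhood of $G_1$ and move this neighborhood off itself. After shrinking the neighborhood, this persists for $\ba$ near $\ba^\circ$. Let $J\supset G_1$ be a closed segment of length at least $1/2$ in the interior of the same interval of $R$.

Now take $U_1$ very close to $(\ba^\circ,\bn_1')$, on the side where $\Omega(\bn_1,\ba)$ and $\Omega(\bn_1',\ba')$ are positive. Then $\eta_1$ is very small on $U_1$, and we obtain (A$_1$). A connection with visit vector $\bN_1=\bm_1$ joining the ends of the slit would contain an $R$-orbit segment of length at most $|\bn_1|$ from $[t,t+\beta_1]$ to itself. For $t\in G_1$ there is none, so (B$_1$) holds. Finally, shrink $U_1$ around a point with rationally independent entries. We can then fix $\rho_0>0$ so that all parameters with
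$$
\bw\in U_1,\qquad |\beta-\beta_1(\bw)|\leq\rho_0,\qquad t\in J
$$
lie in one chart. We will require $\rho_1\leq\rho_0$. By (C$_k$), all parameters used below then lie in this chart.

\medskip
\noindent\emph{The inductive step.} Fix in advance a sequence $\Lambda_1,\Lambda_2,\dots$ in which every non-zero integral linear form in $(\bw,\beta)$ occurs infinitely often. Suppose (A$_k$) and (B$_k$) hold.

By (B$_k$) and Lemma \ref{lem: connections}, $T(\bw,\beta_k(\bw),t)$ has no connections for almost every $(\bw,t)\in U_k\times G_k$. The hyperplane $\beta=\beta_k(\bw)$ does not contain the kernel of $\Omega_\pi$, so Corollary \ref{cor: hyperplane} applies to it. Hence we can choose $\bw^*\in U_k$ with rationally independent entries, and a compact set $G_{k+1}\subset G_k$ with
$$
|G_k\sm G_{k+1}|\leq2^{-k-1}|G_1|,
$$
such that for all $t\in G_{k+1}$, the map $T(\bw^*,\beta_k(\bw^*),t)$ is uniquely ergodic and has no connections.

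Write $\Phi_k\bw^*=(\ba^*,\ba'^*)$, and let $\mathbf{y}=\Phi_k^{-1}(\ba^*,0)$. The lines spanned by $\mathbf{y}$ and $\bw^*$ are distinct. Let $2\xi$ be the angle between them. We apply Proposition \ref{prop: frequencies}, using the compactness of $G_{k+1}$ and the identity $P\lambda=\bw$. This gives an integer $n_0$, a neighborhood $U'\subset U_k$ of $\bw^*$, and a positive $\rho_k\leq\inf_{U_k}\eta_k$, such that the following hold whenever $\bw\in U'$, $|\beta-\beta_k(\bw)|\leq\rho_k$ and $t\in G_{k+1}$.
\begin{itemize}
\item[(1)] The visit vector of each orbit segment or connection of $S(\bw,\beta,t)$ of length at least $n_0$ makes an angle less than $\xi$ with $\bw^*$.
\item[(2)] The vectors of masses of any two invariant probability measures of $T(\bw,\beta,t)$ make an angle at most $1/k$.
\end{itemize}
Shrinking $U'$ and $\rho_k$, we may also assume:
\begin{itemize}
\item[(3)] $\Lambda_k(\bw,\beta)\neq0$, unless $\Lambda_k$ vanishes identically on the graph of $\beta_k$.
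\end{itemize}

By Proposition \ref{prop: cyclic}, choose a cyclic $\bn_{k+1}'$ whose direction is very close to that of $\ba'^*$. Then choose a much longer cyclic $\bn_{k+1}$ whose direction is very close to that of $\ba^*$. We do this so that, for suitable $\mu,\mu'>0$, the point
$$
\bw^\circ=\Phi_k^{-1}(\mu\,\bn_{k+1},\ \mu'\bn'_{k+1})
$$
lies in $U'$. As the length of $\bn_{k+1}$ grows, the direction of $\bN_{k+1}=\bN_k+\Phi_k^{-1}\bm_{k+1}$ tends to that of $\mathbf{y}$. So by (1) we may assume that neither of $\pm\bN_{k+1}$ is a visit vector for any of the parameters above.

Choose $\kappa_{k+1}$ small. Then choose $U_{k+1}$ with closure in $U'$, very close to $\bw^\circ$, on the side where the two summands of $\eta_{k+1}$ are positive. This is possible because they are non-zero linear functions of separate coordinates of $\bw_k$, and both vanish at $\bw^\circ$. We obtain (A$_{k+1}$) and (C$_k$). Since $0<\beta_{k+1}-\beta_k\leq\rho_k$ on $U_{k+1}$, we also obtain (B$_{k+1}$). This completes the induction.

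\medskip
Fix $\bw\in\bigcap_kU_k$ and let $\beta=\lim_k\beta_k(\bw)$. By (C$_k$) we have $\eta_{k+1}\leq\eta_k/2$, and so
\begin{equation}\label{eq: tails}
0<\beta-\beta_k\leq\rho_k,\qquad \eta_k\leq\beta-\beta_{k-1}\leq2\eta_k ,
\end{equation}
where $\beta_0=0$. Let $\ell$ be the segment formed by the length vectors of $T(\bw,\beta,t)$ for $t\in J$.

\medskip
\noindent\emph{Proof of \textup{(i)}.} The linear functions $\beta_k$ are distinct, so a non-zero form vanishes on the graph of at most one of them. By (3), the entries of $(\bw,\beta)$ are rationally independent. Hence for all but countably many $t$ the entries of $(\bw,\beta,t)$ are rationally independent too, and $T(\bw,\beta,t)$ has no connections.

\medskip
\noindent\emph{Proof of \textup{(ii)}.} The set $G=\bigcap_kG_k$ has measure at least $|G_1|/2$. For $t\in G$, property (2) holds for every $k$, so all invariant probability measures have the same vector of masses. By (i) and fact (b), all but countably many $t\in G$ are uniquely ergodic.

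\medskip
\noindent\emph{Proof of \textup{(iii)}.} Put $t_0=t$. Suppose $t_{k-1}$ is defined and lies in the union of intervals given by Lemma \ref{lem: towers} at stage $k$. Rotate $I'$ so that its slit also starts at the base of a tower. By (A$_k$) and \eqref{eq: tails}, Lemma \ref{lem: strip} applies to $S(\bw_{k-1},\beta-\beta_{k-1},t_{k-1})$. It produces a map $S(\bw_k,\beta-\beta_k,t_k)$, and this defines $t_k$.

Each map $t\mapsto t_k$ is an injective piecewise translation on its domain. So the set of $t\in J$ for which the process stops has measure at most
$$
\sum_k5|\bn_k|\kappa_k\leq\vre/2\leq\vre|J|.
$$
Let $t$ be any other point of $J$, and let $S=S(\bw,\beta,t)$. We obtain sets $I\sqcup I'\supset X_1\supset X_2\supset\cdots$ such that the return map of $S$ to $X_k$ is isomorphic to $S(\bw_k,\beta-\beta_k,t_k)$. The isomorphism preserves measure and respects the two parts $I$ and $I'$. The total measure removed is $\sum_k|\bm_k|\eta_k<1/2$, while $I$ and $I'$ have length greater than 1. So $X=\bigcap_kX_k$ meets both $I$ and $I'$ in sets of positive measure.

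The return map to $X_k$ switches parts only on a set $Y_k$ of measure $2(\beta-\beta_k)$. If the first return to $X$ of a point $x\in X$ lies in the other part, then the orbit of $x$ meets $Y_k$ before it returns. These orbit segments are disjoint for distinct $x$, so the set of such $x$ has measure at most $|Y_k|$. Letting $k\to\infty$, we see that the return map to $X$ preserves $X\cap I$ up to a null set.

Thus $S$ is not ergodic for Lebesgue measure. Every orbit of $S$ meets $I$, because $R'$ is an irrational rotation. So $T(\bw,\beta,t)$ is not ergodic either, which proves (iii).
\end{proof}

\end{document}
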